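\documentclass[preprint,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\pa}{\partial}
\newcommand{\veps}{\varepsilon}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{On the summation of the flucton expansion in quantum mechanics
and in lattice field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For potentials $V(x)=g^{-2}\hat V(gx)$ the generalized Bloch equation
produces a semiclassical (flucton) series for the ground state in powers of
$h=\hbar g^2$. It is proved that this series is Borel summable to the exact
ground state for polynomial oscillators with positive Hessian, one-dimensional
and radial, and for the lattice scalar field theories built from them,
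$\varphi^4$ included. The estimates hold in the whole configuration space, and
their constants do not depend on the number of lattice sites. They are valid
in a half-strip around the entire positive $h$-axis. Consequently, at every
coupling, linear combinations of finitely many loop corrections give wave
functions whose relative error tends to zero uniformly in the coordinates,
together with convergent variational energies. The proof combines stochastic
quantization, a maximum principle and a dimension-free bound for complex
Gaussian integrals. No cluster expansion is needed.
\end{abstract}

\maketitle

\section*{Introduction}

Consider the ground state of the Schr\"odinger operator, with mass $1/2$,
\begin{equation}
\label{SE}
 {\cal H}\ =\ -\hbar^2\Delta_x+\frac{1}{g^2}\,\hat V(gx)\ ,\qquad
 {\cal H}\Psi=E\Psi\ ,\qquad x\in{\bf R}^d\ .
\end{equation}
Let $v$ be a real polynomial on ${\bf R}^n$ of degree $2p\ge4$, with $v(0)=0$
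and $v'(0)=0$, whose Hessian obeys
\begin{equation}
\label{convex}
 v''(u)\ \ge\ a\,(1+|u|^2)^{p-1}\ ,\qquad a>0\ .
\end{equation}
For $n=1$ this only says that $v''>0$. Two classes of systems are treated.

\noindent
(I) A single oscillator, $\hat V=v$. Examples are $u^2+u^{2p}$, the asymmetric
quartic $u^2+bu^3+u^4$ with $b^2<8/3$, and the radial oscillator $r^2+r^{2p}$
in any dimension.

\noindent
(II) A scalar field $u_j\in{\bf R}^n$ on an arbitrary finite lattice $\Lambda$,
so that $d=n|\Lambda|$, with
\begin{equation}
\label{V}
 \hat V(u)=\frac12\sum_{i,j\in\Lambda}J_{ij}|u_i-u_j|^2+\sum_{j\in\Lambda}v(u_j)\ ,
 \qquad J_{ij}=J_{ji}\ge0\ ,\quad \sum_iJ_{ij}\le J\ .
\end{equation}
No smallness of $J$ is assumed. This class contains the massive Hamiltonian
lattice $\varphi^4$ and $O(n)$ models in any spatial dimension. It reduces to
(I) when $|\Lambda|=1$.

Turbiner and Shuryak \cite{TS} showed that in one dimension the perturbation
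theory in the variable $u=gx$ is a semiclassical expansion, which reproduces
the loop expansion around the ``flucton'' path \cite{Sh,EST}. They proposed to
sum it by matching to the small-distance expansion. The accuracy of the matched
function is high but is known only numerically \cite{TdV}. They also asked
for a field-theoretic version of their equation. Moncrief, Marini and Maitra
\cite{MMM} constructed all terms of the same series for convex potentials at
fixed $d$, and gave evidence that it is uniformly Borel summable for the
quartic oscillator.

Borel summability is classical for anharmonic energy levels \cite{GGS} and for
weakly coupled $\varphi^4$ correlation functions expanded around zero field
\cite{EMS}. For $d=1$, wave functions can be summed by the exact WKB method
\cite{WKB}, which relies on the theory of ordinary differential equations. For
large $d$, asymptotic expansions with control of the dimension, and the use of
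sup-norms and of the maximum principle to obtain them, go back to Sj\"ostrand
\cite{Sj}, see also \cite{Sor}. We know of no earlier summability result for
the wave function that is uniform in the coordinates and in $d$. Such a result
is stated in Section \ref{sec:GB} and proved in Sections
\ref{sec:gauss}--\ref{sec:proof}. Section \ref{sec:sum} turns it into a
convergent replacement for the matching procedure.

Unless stated otherwise, constants depend only on $v$ and $J$.

\section{Generalized Bloch equation in many variables and its series}
\label{sec:GB}

Put $u=gx$ and $h=\hbar g^2$, which is $\lambda^2$ in \cite{TS}. Then
${\cal H}=g^{-2}H$ with $H=-h^2\Delta_u+\hat V(u)$. Write the ground state as
\[
 \Psi=e^{-\phi/h}\ ,\qquad \phi(0)=0\ ,\qquad \cZ=\nabla\phi\ ,\qquad E=\hbar\veps\ .
\]
Equation (\ref{SE}) becomes the {\it generalized Bloch} equation
\begin{equation}
\label{GB}
 h\dv\cZ-\cZ\cdot\cZ\ =\ h\,\veps(h)-\hat V(u)\ .
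\end{equation}
Substitute $\phi=\sum h^kS_k$, $\cZ_k=\nabla S_k$ and $\veps=\sum h^k\veps_k$,
with $S_k(0)=0$. This gives $\cZ_0\cdot\cZ_0=\hat V$ and
\begin{equation}
\label{rec}
 2\cZ_0\cdot\cZ_k\ =\ \dv\cZ_{k-1}-\sum_{l=1}^{k-1}\cZ_l\cdot\cZ_{k-l}-\veps_{k-1}\ ,
 \qquad k\ge1\ .
\end{equation}
Set $W=\hat V/2$. The term $S_0(u)$ is the least value of the Euclidean action
\begin{equation}
\label{action}
 I[q]\ =\ \int\Big(\frac12|\dot q|^2+W(q)\Big)dt
\end{equation}
over paths with $q(0)=u$ and $q(\infty)=0$. The minimizer is the flucton
$q_{fl}$, and it obeys $\dot q_{fl}=-\cZ_0(q_{fl})$. Evaluating (\ref{rec}) at
$u=0$ fixes $\veps_{k-1}$, and integrating it along the flucton fixes $S_k$.
So (\ref{rec}) has at most one smooth solution. We call it the {\it flucton
series}: $S_1$ is the one-loop term, $S_2$ the two-loop term, and so on. Its
existence, known from \cite{MMM}, will also follow from the proof below.

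\begin{theorem}
There are constants $h_0,C>0$, depending only on $v$ and $J$, with the
following property. For any $\Lambda$ and any $u\in{\bf R}^d$ write the exact
ground state as
\[
 \cZ=\cZ_0+h\,G\ ,\qquad \veps=\veps_0+h\,{\cal E}\ ,\qquad
 \phi=S_0+hS_1+h^2\Theta\ .
\]
Let $F$ be a Cartesian component of $G$, or ${\cal E}/d$, or $\Theta/d$. Then
$F$ continues holomorphically from $h>0$ to the half-strip
$\Pi=\{\re h>0,\ |\im h|<h_0\}$, and
\begin{equation}
\label{main}
 |\pa_h^kF|\ \le\ C^{k+1}(k!)^2\qquad\text{for all }\ h\in\Pi\ ,\quad k=0,1,2,\ldots
\end{equation}
The Taylor coefficients $F_k$ of $F$ at $h=0^+$ are those given by the flucton
series.
\end{theorem}

Since $\Pi$ is convex, Taylor's formula gives
\begin{equation}
\label{rem}
 \Big|F(h)-\sum_{k<N}F_kh^k\Big|\ \le\ C^{N+1}N!\,|h|^N\ ,\qquad h\in\Pi\ .
\end{equation}
Truncation at $N\approx1/(Ch)$ thus leaves an error $O(e^{-c/h})$, however
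large the field and the lattice are.

The half-strip contains the disc $\re h^{-1}>h_0^{-1}$. The Nevanlinna--Sokal
theorem \cite{Sokal} states that holomorphy and (\ref{rem}) in this disc have
the following consequence. The series $B(\tau)=\sum F_k\tau^k/k!$ converges for
$|\tau|<1/C$, and it continues holomorphically to the points within distance
$1/C$ of $[0,\infty)$. Within distance $1/(2C)$ it obeys the bound below, and
its Laplace transform is $F$:
\begin{equation}
\label{borel}
 |B(\tau)|\le C'e^{|\tau|/h_0}\ ,\qquad
 F(h)=\frac1h\int_0^\infty e^{-\tau/h}B(\tau)\,d\tau\quad
 \text{for }\re h^{-1}>h_0^{-1}\ .
\end{equation}
Here $C'$ depends only on $C$ and $h_0$. Hence {\it the flucton series is Borel
summable to the exact ground state, uniformly in $u$ and $\Lambda$}. For the
quartic oscillator this confirms the suggestion of \cite{MMM}. The order of
growth in (\ref{main}) cannot be lowered, because already for $v=u^2+u^4$ the
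$\veps_k$ grow like $(3/2)^kk!$ up to a power of $k$ \cite{BW}.

The plan of the proof is to represent $\cZ$ as a limit of Gaussian averages of
functions that are holomorphic in a tube of fixed width. We begin with such
averages.

\section{Gaussian integrals at complex Planck constant}
\label{sec:gauss}

For $\re h>0$ define
\[
 \langle f\rangle_h=(2\pi h)^{-D/2}\int_{{\bf R}^D}e^{-\zeta^2/2h}f(\zeta)\,d\zeta\ ,
 \qquad {\cal T}_r=\{\zeta\in{\bf C}^D:\ \|\im\zeta\|_\infty<r\}\ .
\]
Taking absolute values under the integral costs a factor $(\cos\arg h)^{-D/2}$.
For holomorphic $f$ this loss can be avoided completely.

\begin{lemma}
\label{L:gauss}
There is an absolute constant $c_0>0$ such that, for every $D$ and every
bounded holomorphic $f$ on ${\cal T}_r$,
\[
 |\langle f\rangle_h|\le\sup_{{\cal T}_r}|f|\qquad\text{whenever}\quad
 \re h>0\ ,\quad |\im h|\le c_0r^2\ .
\]
\end{lemma}

This is a dual form of the statement that a complex weight can be represented
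by a probability measure in the complex domain, an idea developed for the sign
problem in \cite{pos}. The proof adapts the classical argument for Bohr's
inequality \cite{Bohr}.

\begin{proof}
Integrating one variable at a time reduces the claim to $D=1$. By scaling and
complex conjugation we may take $r=1$, $\sup|f|\le1$ and $\im h>0$, the case of
real $h$ being obvious. Convolution with a real Gaussian does not increase
$\sup|f|$, so we may lower $\re h$ and assume $\pi/4\le\arg h<\pi/2$. Then
$|h|\le\sqrt2\,c_0$. After multiplication by a phase, $f_0=f(0)\ge0$.

Map the strip onto the unit disc by $z=\tanh(\pi w/4)$. The function $1-f$ has
nonnegative real part, so Carath\'eodory's inequality gives
\[
 |f(w)-f_0|\ \le\ (1-f_0)\,\frac{2|z|}{1-|z|}\ =\ (1-f_0)\,(e^{s}-1)\ ,
\]
where $s$ is the hyperbolic distance from $0$ to $w$. The hyperbolic line
element at $w=x+iy$ is $\pi|dw|/(2\cos\frac{\pi y}{2})$. Hence $s\le3|w|$ for
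$|y|\le1/2$.

Move the integration to the contour ${\cal C}$ given by
$y={\rm sgn}(x)\min(|x|,1/2)$. On it $\re(w^2/h)\ge\sqrt2\,xy/|h|$, and
therefore
\[
 |\langle f\rangle_h-f_0|\ \le\ \frac{1-f_0}{\sqrt{2\pi|h|}}\int_{\cal C}
 \big(e^{3|w|}-1\big)\,e^{-xy/(\sqrt2|h|)}\,|dw|\ .
\]
On the part $|x|\le1/2$ we have $xy=x^2$, and the integral is $O(|h|)$. On the
rest $xy=|x|/2$, and the integral is exponentially small as $h\to0$. For small
$c_0$ the right side is thus at most $1-f_0$, which gives
$|\langle f\rangle_h|\le1$.
\end{proof}

The Laplacian also has a dimension-free bound on tubes. If $\epsilon$ is a
vector of independent random signs, then
\begin{equation}
\label{signs}
 \Delta f\ =\ {\bf E}\,D^2f[\epsilon,\epsilon]\ .
\end{equation}
Cauchy's estimate in the direction $\epsilon$ now gives
$\sup_{{\cal T}_{r-s}}|\Delta f|\le2s^{-2}\sup_{{\cal T}_r}|f|$.

Suppose that $f$ is holomorphic and of polynomial growth on ${\cal T}_r$, and
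that $|\Delta f|\le L$ there. For $k\ge2$ apply the last estimate $k-1$ times
with $s=r/(2(k-1))$. Since
$\pa_h^k\langle f\rangle_h=2^{-k}\langle\Delta^kf\rangle_h$, Lemma
\ref{L:gauss} on ${\cal T}_{r/2}$ yields, for all $k\ge1$,
\begin{equation}
\label{gevrey}
 |\pa_h^k\langle f\rangle_h|\ \le\ L\Big(\frac{4e^2}{r^2}\Big)^{k-1}\big((k-1)!\big)^2\ ,
 \qquad \re h>0\ ,\quad |\im h|\le\frac{c_0r^2}{4}\ .
\end{equation}

\section{Path integral and the Langevin equation}
\label{sec:langevin}

In this section $h>0$ and $u$ are real, and $\alpha$ labels a Cartesian
component. Fix an integer $T\ge1$. Let $P_T\propto e^{-I[q]/h}{\cal D}q$ be the
measure on paths with $q(0)=u$ and $q(T)=0$. Precisely, $P_T$ is the Brownian
bridge of variance $h$ per unit time, weighted by $\exp(-h^{-1}\int W)$ and
normalized. By the Feynman--Kac formula, with ${\cal K}_t=e^{-tH/2h}$,
\[
 \int q^\alpha(t)\,dP_T=\frac{\int{\cal K}_t(u,x)\,x^\alpha\,{\cal K}_{T-t}(x,0)\,dx}
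 {{\cal K}_T(u,0)}\ .
\]
As $T\to\infty$, the function $e^{(T-t)\veps/2}{\cal K}_{T-t}(\cdot,0)$ tends in
$L^2$ to a positive multiple of $\Psi$. The average therefore tends to
\[
 m^\alpha(t)=e^{t\veps/2}\,\big({\cal K}_t(x^\alpha\Psi)\big)(u)\big/\Psi(u)\ .
\]
The function $x^\alpha\Psi$ is of Schwartz class, and
$(H-h\veps)(x^\alpha\Psi)=-2h^2\pa_\alpha\Psi$. Hence
\begin{equation}
\label{velocity}
 m^\alpha(0)=u^\alpha\ ,\qquad \dot m^\alpha(0)=-\cZ^\alpha(u,h)\ .
\end{equation}
So $-\cZ$ is the initial velocity of the mean path.

Following Parisi and Wu \cite{PW}, introduce a fictitious time $s$ and
space-time white noise $\eta$:
\begin{equation}
\label{langevin}
 \pa_sq=\pa_t^2q-\nabla W(q)+\sqrt{2h}\,\eta\ ,\qquad q(0,s)=u\ ,\quad q(T,s)=0\ .
\end{equation}
For a polynomial $W$ with uniformly positive Hessian this equation is globally
well posed on continuous paths, and $P_T$ is invariant under it \cite{HSV}. For
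real couplings, such equations have been used to prove that perturbation theory
is asymptotic \cite{SZZ}.

Let $X$ be the stationary solution of $\pa_sX=(\pa_t^2-1)X+\sqrt2\,\eta$ that
vanishes at $t=0$ and $t=T$. Putting $q=y+\chi$ with $\chi=\sqrt h\,X$ turns
(\ref{langevin}) into
\begin{equation}
\label{y}
 \pa_sy=\pa_t^2y-\nabla W(y+\chi)+\chi\ ,\qquad
 y=(1-t/T)\,u\ \ \text{on}\ \ \pa Q\ .
\end{equation}
We work on $Q=[0,T]\times[0,\Sigma]$. Here $\pa Q$ consists of the three sides
$t=0$, $t=T$ and $s=0$, the last of which fixes our initial condition. The
constant $h$ enters (\ref{y}) only through $\chi$.

The $d$ components of $X$ are independent copies of one scalar Gaussian field.
We expand this field in functions whose {\it absolute values} are summable,
using the wavelet-type construction of \cite{FJ}. Put
\[
 \rho(t)=1-e^{-t}\ .
\]

\begin{lemma}
\label{L:noise}
Each component of $X$ has the law of $\sum_\gamma\xi_\gamma e_\gamma(t,s)$,
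where the $\xi_\gamma$ are independent standard Gaussians. The functions
$e_\gamma$ are real and smooth, vanish at $t=0$ and $t=T$, and obey
\begin{equation}
\label{sum-e}
 \sum_\gamma|e_\gamma(t,s)|\ \le\ A\,\rho(t)^{1/2}
\end{equation}
with an absolute constant $A$. The series converges in mean in the sup-norm
on $Q$.
\end{lemma}

\begin{proof}
On the whole $t$-axis the covariance of the stationary solution is
\[
 \Gamma(t,s)=\int\frac{dk\,d\omega}{(2\pi)^2}\,
 \frac{2\,e^{ikt+i\omega s}}{\omega^2+(k^2+1)^2}\ .
\]
Take a smooth, real, even dyadic partition $\sum_{\ell\ge0}\theta_\ell^2=1$.
Here $\theta_0$ is supported in $\{k^4+\omega^2\le1\}$. For $\ell\ge1$,
$\theta_\ell(k,\omega)=\theta(2^{-\ell}k,4^{-\ell}\omega)$, with $\theta$
supported in the same set and away from the origin. Define $E_\ell$ by its
Fourier transform,
\[
 \hat E_\ell(k,\omega)=\frac{\sqrt2\;\theta_\ell(2^\ell k,4^\ell\omega)}
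 {\sqrt{\omega^2+(k^2+4^{-\ell})^2}}\ .
\]
The $E_\ell$ are real and form a bounded set of Schwartz functions. For
$m\in{\bf Z}^2$ put
\[
 g_{\ell m}(t,s)=2^{-\ell/2}E_\ell(2^\ell t-m_1,\,4^\ell s-m_2)\ .
\]
The support of $\hat E_\ell$ lies inside $(-\pi,\pi)^2$. By Poisson summation,
$\sum_mg_{\ell m}(t,s)g_{\ell m}(t',s')$ therefore equals the integral for
$\Gamma(t-t',s-s')$ with the factor $\theta_\ell^2$ inserted. Summing over
$\ell$ restores $\Gamma$.

For $\gamma=(\ell,m)$ with $0\le m_1<2^{\ell+1}T$, set
\[
 e_\gamma(t,s)=\frac1{\sqrt2}\sum_{\nu\in{\bf Z}}
 \big[g_{\ell m}(t+2\nu T,s)-g_{\ell m}(-t+2\nu T,s)\big]\ .
\]
Then
\[
 \sum_\gamma e_\gamma(t,s)e_\gamma(t',s')=\sum_{\nu\in{\bf Z}}
 \big[\Gamma(t-t'+2\nu T,s-s')-\Gamma(t+t'+2\nu T,s-s')\big]\ ,
\]
which is the Dirichlet covariance by the method of images.

The Schwartz bounds on $E_\ell$ and its first derivative show that the terms of
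scale $\ell$ contribute to (\ref{sum-e}) at most
\[
 \sum_{m\in{\bf Z}^2}|g_{\ell m}(t,s)-g_{\ell m}(-t,s)|\ \le\
 {\rm const}\cdot2^{-\ell/2}\min(1,2^\ell t)\ .
\]
The sum over $\ell$ is at most ${\rm const}\cdot\min(1,\sqrt t)$, which proves
(\ref{sum-e}).

Finally, let $n_\gamma=1+\ell+\log(2+|m|)$. The variable
$\sup_\gamma|\xi_\gamma|/n_\gamma$ has finite mean, and
$\sum n_\gamma|e_\gamma|$ converges uniformly on $Q$. This gives the stated
convergence.
\end{proof}

\section{Complex noise and the maximum principle}
\label{sec:max}

For $w\in({\bf C}^n)^\Lambda$ write $\|w\|=\max_j|w_j|$. We have
\[
 (W''(q)w)_j=\sum_iJ_{ij}(w_j-w_i)+\tfrac12v''(q_j)w_j\ .
\]
Put $\mu_j=\frac a4(1+|\re q_j|^2)^{p-1}$. By (\ref{convex}) and Taylor's formula
in $\im q_j$, there are constants $\delta,K>0$ such that for
$\|\im q\|\le\delta$
\begin{gather}
\label{diss}
 \re\big(\bar w_j\cdot(W''(q)w)_j\big)\ \ge\ \mu_j|w_j|^2
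 \qquad\text{whenever }|w_j|=\|w\|\ ,\\
\label{upper}
 \big|\big((W''(q)-1)w\big)_j\big|\le K\mu_j\|w\|\ ,\qquad
 \big|\big(W'''(q)[w,w]\big)_j\big|\le K\mu_j\|w\|^2\ .
\end{gather}
In (\ref{diss}) the hopping term is nonnegative because $|w_i|\le|w_j|$. The
same unbounded factor $\mu_j$ appears in (\ref{diss}) and (\ref{upper}). It
cancels in the next lemma, and this is why large fields cause no difficulty.

\begin{lemma}
\label{L:max}
Let $w$ be continuous on $Q$ and solve
\begin{equation}
\label{lin}
 \pa_sw=\pa_t^2w-M(t,s)\,w+f
\end{equation}
classically off $\pa Q$. Suppose that $M$ has the property (\ref{diss}) with
some $\mu_j(t,s)>0$. Let $\beta(t)\ge0$ be continuous and concave on $[0,T]$,
and smooth inside. If $|f_j|\le\mu_j\beta$ in $Q$ and $\|w\|\le\beta$ on
$\pa Q$, then $\|w\|\le\beta$ in $Q$.
\end{lemma}

\begin{proof}
Otherwise $|w_j|-\beta$ has a positive maximum over $j,t,s$, attained off
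$\pa Q$. At that point $|w_j|=\|w\|>0$, $\pa_s|w_j|\ge0$ and
$\pa_t^2|w_j|\le\beta''\le0$. Using
$|w_j|\,\pa_t^2|w_j|\ge\re(\bar w_j\cdot\pa_t^2w_j)$ we get
\[
 0\ \le\ (\pa_s-\pa_t^2)|w_j|\ \le\ -\mu_j|w_j|+\mu_j\beta\ <\ 0\ ,
\]
a contradiction.
\end{proof}

Keep a finite set ${\cal A}$ of the indices $\gamma$, and insert in (\ref{y})
\[
 \chi^\alpha=\sum_{\gamma\in{\cal A}}\zeta^\alpha_\gamma\,e_\gamma\ ,\qquad
 \zeta\in{\bf C}^D\ ,\quad D=d\,|{\cal A}|\ .
\]
By (\ref{sum-e}), $\|\chi\|\le\sqrt n\,A\,\|\zeta\|_\infty\,\rho^{1/2}$. Define
\[
 K_1=\sqrt n\,A\,(K+1)\ ,\qquad r=\frac{\delta}{4K_1}\ ,\qquad
 {\cal U}=\{u:\|\im u\|<\delta/4\}\ .
\]

\begin{lemma}
\label{L:tube}
For $(u,\zeta)\in{\cal U}\times{\cal T}_r$, equation (\ref{y}) has a unique
solution on $Q$. The function $q=y+\chi$ is holomorphic in $(u,\zeta)$, and
everywhere in $Q$
\begin{equation}
\label{var}
 \|D_uq[u']\|\le\|u'\|\ ,\quad
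 \|D_\zeta q[\zeta']\|\le K_1\rho^{1/2}\|\zeta'\|_\infty\ ,\quad
 \|D^2_\zeta q[\zeta',\zeta']\|\le KK_1^2\,\rho\,\|\zeta'\|_\infty^2\ .
\end{equation}
\end{lemma}

\begin{proof}
With the Dirichlet heat kernel, (\ref{y}) becomes a polynomial Volterra
equation in $C(Q)$. Its solutions are unique by Gronwall's lemma. Its
linearization is invertible, so by the implicit function theorem a solution
persists for nearby data and depends on them holomorphically. By interior
parabolic regularity the solution and its variations are classical off $\pa Q$.

Suppose that a solution exists with $\|\im q\|\le\delta$. Each of its
variations solves (\ref{lin}) with $M=W''(q)$, and we apply Lemma \ref{L:max}
three times.

(i) For the variation in $u$ we have $f=0$ and boundary values $(1-t/T)u'$.
Take $\beta=\|u'\|$.

(ii) For a variation $\chi'$ of $\chi$, the variation of $y$ has
$f=-(W''(q)-1)\chi'$ and zero boundary values. By (\ref{upper}) we may take
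$\beta=K\sqrt n\,A\|\zeta'\|_\infty\rho^{1/2}$. Adding $\chi'$ gives the bound
on $q'=D_\zeta q[\zeta']$.

(iii) Since $\chi$ is linear in $\zeta$, the second variations of $q$ and $y$
coincide. They have $f=-W'''(q)[q',q']$ and zero boundary values. By
(\ref{upper}) and (ii) we may take $\beta=KK_1^2\|\zeta'\|_\infty^2\,\rho$.

Both $\rho^{1/2}$ and $\rho$ are concave, so (\ref{var}) follows.

For existence, start from $(u,\zeta)=(0,0)$, where $q=0$. Move along a straight
segment to $(\re u,\re\zeta)$, and then along another to $(u,\zeta)$. On the
first segment $q$ is real. On the second, (\ref{var}) shows that $q$ moves by
at most $\|\im u\|+K_1\|\im\zeta\|_\infty<\delta/2$, so $\|\im q\|<\delta/2$
throughout. On both segments (\ref{var}) makes the solution Lipschitz in the
parameter, with values in $C(Q)$. The set of parameters reached is therefore
closed as well as open.
\end{proof}

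Lemma \ref{L:max} has two further consequences for real data. First, step (ii)
with constant $\beta$ gives
\begin{equation}
\label{lip}
 \sup_Q\|q[\chi_1]-q[\chi_2]\|\ \le\ (K+1)\sup_Q\|\chi_1-\chi_2\|\ ,
\end{equation}
and this extends to uniform limits of the $\chi$'s.

Second, take two solutions of (\ref{langevin}) with the same noise and
different initial conditions. Their difference solves (\ref{lin}) with $f=0$,
where $M$ is the average of $W''$ over the segment joining them. The
coefficients are locally H\"older continuous, so the difference is a classical
solution. Applying Lemma \ref{L:max} to $e^{as/8}$ times the difference shows
that it decays exponentially in the sup-norm. Choosing one of the two solutions
stationary, we conclude that
\begin{equation}
\label{ergodic}
 {\bf E}\,q^\alpha(t,\Sigma)\ \longrightarrow\ \int q^\alpha(t)\,dP_T
 \qquad\text{as }\Sigma\to\infty\ .
\end{equation}

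\section{From the path integral back to the Bloch equation}
\label{sec:proof}

We now prove the Theorem, with $h_0=c_0r^2/4$. The constant $C$ may increase
from line to line.

{\it Continuation in $h$.} Fix $t\in(0,T)$ and consider
\[
 f(\zeta)=q^\alpha(t,\Sigma)/\rho(t)\ .
\]
By Lemma \ref{L:tube} it is holomorphic and of at most linear growth on
${\cal T}_r$. By (\ref{signs}) and the last bound in (\ref{var}),
$|\Delta_\zeta f|\le KK_1^2$. Hence, by (\ref{gevrey}), the function
$\Phi(u,h)=\langle f\rangle_1-\langle f\rangle_h$ is holomorphic on
${\cal U}\times\Pi$ and obeys
\begin{equation}
\label{Phi}
 |\Phi|\le C|h-1|\ ,\qquad |\pa_h^k\Phi|\le C^k(k!)^2\quad(k\ge1)\ .
\end{equation}
The constant is independent of $\Lambda,{\cal A},\Sigma,T,t$ and $u$.

For real $u$ and $h>0$ take four limits, in the following order.
\begin{enumerate}
\item Let ${\cal A}$ exhaust all indices. By Lemma \ref{L:noise} and
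(\ref{lip}), $\rho\langle f\rangle_h\to{\bf E}\,q^\alpha(t,\Sigma)$.
\item Let $\Sigma\to\infty$. By (\ref{ergodic}) this tends to
$\int q^\alpha(t)\,dP_T$.
\item Let $T\to\infty$. This gives $m^\alpha(t)$.
\item Let $t\to0$. Since $\rho(t)\sim t$, (\ref{velocity}) gives
$\Phi\to\cZ^\alpha(u,h)-\cZ^\alpha(u,1)$.
\end{enumerate}
The family $\Phi$ is locally bounded, and the real points form a set of
uniqueness in ${\cal U}\times\Pi$. By Vitali's theorem each limit therefore
exists locally uniformly on ${\cal U}\times\Pi$ and preserves (\ref{Phi}).
Thus $\cZ(u,h)-\cZ(u,1)$ extends holomorphically to ${\cal U}\times\Pi$, with
the bounds (\ref{Phi}).

It follows that this difference and all its $h$-derivatives have limits as
$h\to0$, uniformly on ${\cal U}$. By Cauchy's estimates the limits commute with
derivatives in $u$. Define $\cZ_k=\lim\pa_h^k\cZ/k!$; we identify these with
the flucton coefficients below. They are smooth gradient fields on ${\bf R}^d$.
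The function
\begin{equation}
\label{G}
 G(u,h)=\frac{\cZ-\cZ_0}{h}=\int_0^1(\pa_h\cZ)(u,\sigma h)\,d\sigma
\end{equation}
obeys (\ref{main}) componentwise, for all $u\in{\cal U}$.

{\it The leading term.} A Gaussian trial function gives $0\le h\veps=O(h)$ at
fixed $\Lambda$. Letting $h\to0$ in (\ref{GB}) we find
$\cZ_0\cdot\cZ_0=\hat V$. Write $\cZ_0=\nabla S_0$ with $S_0(0)=0$. The ground
state of a convex potential is log-concave \cite{BL}, so $S_0$ is convex. Its
only critical point is $u=0$.

Hence the solution of $\dot q=-\cZ_0(q)$ with $q(0)=u$ tends to $0$. Its action
(\ref{action}) equals $S_0(u)$. Any path from $u$ to $0$ has action at least
$\int|\dot q|\,|\cZ_0(q)|\,dt\ge S_0(u)$. So this solution is the flucton, and
$S_0$ is its action.

We also need a bound on the flucton that does not depend on its starting point:
\begin{equation}
\label{down}
 \|q_{fl}(t)\|\ \le\ \beta(t)=\frac{\sqrt6}{\sinh\big(t\sqrt{a/2}\big)}\ .
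\end{equation}
The flucton obeys $\ddot q=\nabla W(q)$. By (\ref{convex}) and $p\ge2$ we have
$q_j\cdot v'(q_j)\ge a(|q_j|^2+|q_j|^4/3)$. Therefore, at a site where
$|q_j|=\|q\|>0$,
\[
 \frac{d^2}{dt^2}|q_j|\ \ge\ \frac a2\Big(|q_j|+\frac{|q_j|^3}{3}\Big)\ ,
 \qquad\text{whereas}\qquad
 \beta''=\frac a2\Big(\beta+\frac{\beta^3}{3}\Big)\ .
\]
So $|q_j|-\beta$ cannot have a positive maximum over $j$ and $t$. It tends to
$-\infty$ as $t\to0$ and to $0$ as $t\to\infty$, which proves (\ref{down}).

{\it The energy.} Put $\Omega=\dv G-G\cdot G$. Bounds of the form (\ref{main})
survive differentiation in $u$ on a smaller tube, by Cauchy's estimate. They
also survive products, since
\[
 \sum_{l=0}^k\binom kl\,(l!)^2\big((k-l)!\big)^2\ \le\ (k+1)(k!)^2\ .
\]
So $\Omega/d$ obeys (\ref{main}) for $\|\im u\|<\delta/8$. Inserting
$\cZ=\cZ_0+hG$ in (\ref{GB}) gives
\begin{equation}
\label{GB2}
 2\cZ_0\cdot G\ =\ \dv\cZ_0-\veps+h\,\Omega\ .
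\end{equation}
At $u=0$ this reads $\veps=\veps_0+h\,\Omega(0,h)$, with $\veps_0=\dv\cZ_0(0)$.
Thus ${\cal E}=\Omega(0,h)$, and ${\cal E}/d$ obeys (\ref{main}). Expanding
(\ref{GB2}) in $h$ shows that the $\cZ_k$ satisfy (\ref{rec}). By uniqueness
they are the flucton coefficients.

{\it The phase.} We have $\nabla\Theta=(G-\cZ_1)/h$ and $\Theta(0,h)=0$.
Subtracting from (\ref{GB2}) its limit at $h=0$ gives
$2\cZ_0\cdot\nabla\Theta=\Omega(u,h)-\Omega(0,h)$. Hence
\begin{equation}
\label{Theta}
 \Theta(u,h)=\frac12\int_0^\infty\big[\Omega(q_{fl}(t),h)-\Omega(0,h)\big]\,dt\ .
\end{equation}
By Cauchy's estimate in $u$, the $k$th $h$-derivative of the integrand is at
most
\[
 d\,C^{k+1}(k!)^2\min\big(1,\|q_{fl}(t)\|\big)\ .
\]
By (\ref{down}) the integral of the last factor is bounded independently of $u$
and $\Lambda$. So (\ref{Theta}) continues $\Theta$ to $\Pi$, and $\Theta/d$
obeys (\ref{main}). This completes the proof of the Theorem. \qed

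The argument in (\ref{G}), applied once more, shows that the components of
$\nabla\Theta$ also obey (\ref{main}). We take $C$ large enough to include them.

\section{Summation at arbitrary coupling and the approximant}
\label{sec:sum}

The Borel integral (\ref{borel}) is guaranteed to converge only for $h<h_0$.
The half-strip lets us reach every coupling using finitely many coefficients at
a time. We combine two standard devices, a factorial series \cite{fact} and a
conformal map. Let $F$ be any function obeying (\ref{main}).

Take $\sigma\ge\max(4C,2/h_0)$ and put $x=1-e^{-\sigma\tau}$. The disc $|x|<1$
corresponds to points $\tau$ within distance $2/\sigma$ of $[0,\infty)$. There
(\ref{borel}) gives $|B|\le{\rm const}\cdot|1-x|^{-1/2}$. By Cauchy's formula
the coefficients of $B=\sum b_kx^k$ are therefore bounded. Explicitly,
\[
 b_k=\frac1{k!}\sum_{l=0}^k\genfrac{[}{]}{0pt}{}{k}{l}\,\sigma^{-l}F_l\ ,
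\]
with the unsigned Stirling numbers of the first kind. Inserting the first $N$
terms in (\ref{borel}) gives the rational function
\[
 R_N(h)=\sum_{k<N}b_k\prod_{l=1}^k\frac{l\sigma h}{1+l\sigma h}\ .
\]
Let $h_*=1/(4\sigma)$. In the disc $|h-h_*|\le h_*/2$ we have
$\re h^{-1}\ge2\sigma$, and so
\begin{equation}
\label{RN}
 |F-R_N|\ \le\ {\rm const}\int_0^\infty e^{-\sigma\tau}(1-e^{-\sigma\tau})^N d\tau
 \ \le\ \frac{\rm const}{N}\ .
\end{equation}

Next map $\Pi$ onto the unit disc by
\[
 z(h)=\frac{\sinh(\pi h/2h_0)-\sinh(\pi h_*/2h_0)}
           {\sinh(\pi h/2h_0)+\sinh(\pi h_*/2h_0)}\ .
\]
Choose $r_0\le1/2$ so that (\ref{RN}) holds for $|z|\le r_0$. Expand $R_N$ in
powers of $z$, and keep the terms of degree at most
$M=\lfloor\log N/(2\log r_0^{-1})\rfloor$. The result has the form
$\sum_{k<N}c_{N,k}(h)F_k$. The weights $c_{N,k}(h)$ depend on $C$ and $h_0$,
but not on $F$, $u$ or $\Lambda$.

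The Taylor coefficients of $F$ in $z$ are bounded by $C$. By (\ref{RN}), the
$m$th one differs from that of $R_N$ by at most
${\rm const}\cdot N^{-1}r_0^{-m}$. Hence
\[
 \Big|F(h)-\sum_{k<N}c_{N,k}(h)F_k\Big|\ \le\
 {\rm const}\Big(N^{-1/2}+\frac{|z|^{M+1}}{1-|z|}\Big)\ \le\ C_hN^{-\kappa}\ ,
\]
where
\[
 \kappa=\kappa(h)=\frac12\min\Big(1,\frac{\log|z(h)|}{\log r_0}\Big)>0\ .
\]
Applying this to $\Theta$ leads to the approximant
\begin{equation}
\label{approx}
 \Psi_N(u)\ =\ \exp\Big(-\frac{S_0(u)}h-S_1(u)
 -h\sum_{k<N}c_{N,k}(h)\,S_{k+2}(u)\Big)\ .
\end{equation}

\begin{corollary}
For every $h>0$ there are $C_h$ and $\kappa>0$, independent of $\Lambda$, such
that for all $N\ge1$
\[
 \sup_{u\in{\bf R}^d}\ \frac1d\,\Big|\log\frac{\Psi_N(u)}{\Psi(u)}\Big|\le C_hN^{-\kappa}\ ,
 \qquad
 0\le\frac1d\Big(\frac{\langle\Psi_N,H\Psi_N\rangle}{h\,\langle\Psi_N,\Psi_N\rangle}
 -\veps\Big)\le C_hN^{-2\kappa}\ .
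\]
\end{corollary}

\begin{proof}
The first bound is the estimate above for $F=\Theta/d$. Write
$\Psi_N=\Psi e^{-\Xi/h}$. The same estimate for the components of
$\nabla\Theta$ gives $|\nabla\Xi|^2\le d\,C_hN^{-2\kappa}$. Integration by parts
gives
\[
 \langle\Psi_N,(H-h\veps)\Psi_N\rangle=\int|\nabla\Xi|^2\,\Psi_N^2\,du\ ,
\]
and the second bound follows.
\end{proof}

As an example take $v=u^2+u^4$ on one site. Then
\[
 S_0=\frac{(1+u^2)^{3/2}-1}{3}\ ,\qquad
 S_1=\frac14\log(1+u^2)+\frac12\log\frac{1+\sqrt{1+u^2}}{2}\ .
\]
For $\hbar=1$, the function (\ref{approx}) with the sum omitted is, up to
normalization, the matched ground state of \cite{TS,TdV} at the values $B=1$,
$A=1/(3g^2)$ of its two parameters. Those papers improve it by varying $A$ and
$B$. Formula (\ref{approx}) improves it by adding loops, and then
$\Psi_N/\Psi\to1$ uniformly on the whole line for every $g$.

\section*{Conclusions}

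For the potentials (\ref{convex}), (\ref{V}) the flucton series determines the
exact ground state. Its coefficients and remainders obey factorial bounds that
are uniform in the configuration. It is Borel summable at small $\hbar g^2$,
and (\ref{approx}) sums it at all $\hbar g^2$. The constants do not depend on
the lattice, so (\ref{GB}) serves as a generalized Bloch equation for
lattice-regularized scalar field theory. If one of the functions $F$ has an
infinite-volume limit for real $h$, Vitali's theorem shows that the limit obeys
(\ref{main}) and is again Borel summable.

The result has limits. The constants were not optimized, and the proven rate
$N^{-\kappa}$ is slow at strong coupling, where the two-parameter function of
\cite{TdV} remains the more economical tool. Convexity is used in (\ref{diss}),
so double wells and the sine-Gordon potential are not covered. Excited states
and the perturbed Coulomb problem are not treated. The lattice spacing is
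fixed: in a continuum field theory the sum over scales in (\ref{sum-e})
diverges, and the question raised in \cite{TS} remains open in that case.

\end{document}
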